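\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amscd}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fd}{fd}
\newcommand{\F}{\mathcal F}
\newcommand{\MF}{\mathcal M^{\mathcal F}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\title[A SHORT PROOF FOR PRODUCTS OF FLAT MODULES]{A SHORT PROOF OF THE
  MITTAG-LEFFLER CRITERION FOR PRODUCTS OF FLAT MODULES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\F$ be the class of flat right modules over a ring $R$. A theorem
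  of Cort\'es-Izurdiaga says that all direct products of modules in $\F$
  have flat dimension at most $n$ exactly when all finitely generated
  left ideals have projective dimension at most $n$ relative to the
  $\F$-Mittag-Leffler modules, and that a single power of $R$ decides
  the matter. We give a short proof, which uses only the definition of
  these modules and elementary properties of $\Tor$. An example shows
  that the bound must be common to all the ideals.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The rings considered in this note arise in Gorenstein homological
algebra. Over a right Gorenstein regular ring $R$, finite projective
dimension and finite injective dimension are the same condition on a
right module \cite[Corollary VII.2.6]{BR}, so every power of $R_R$ has
finite flat dimension. This led Cort\'es-Izurdiaga \cite{CI16} to study
\emph{left weak coherent} rings, over which every direct product of flat
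right modules has finite flat dimension. The name refers to Chase's
theorem \cite[Theorem 2.1]{Chase}, by which these products are all flat
exactly when $R$ is left coherent. Weak coherent rings have since been
used to compare Gorenstein global dimensions \cite[Section 5]{CELTW}.

The main result of \cite{CI16}, Theorem 4.2 there, describes these rings
by means of the projective dimension relative to the class $\MF$ of
$\F$-Mittag-Leffler modules. Our purpose is to give a simpler proof of
that result, with all five of its conditions and the same bounds
(Theorem \ref{t:main}).

The original proof has three ingredients. The first is a commutative
diagram that relates $\Tor$ to the Mittag-Leffler property of a syzygy.
The second is a theorem of Goodearl \cite[Theorem 1]{Goodearl}, which
tests this property on one power of $R$. The third, and by far the
longest, is the passage from finitely generated ideals to arbitrary
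modules. It rests on a general theory of relative global dimension
\cite[Section 3]{CI16}, involving a transfinite horseshoe construction
and dense systems of submodules, and on the closure of $\MF$ under
filtrations \cite[Proposition 1.9]{AH} and direct unions
\cite{Goodearl}. The shortest later treatment that we know is
\cite[Theorem 2.1]{CI19}. It applies the diagram to arbitrary products,
in the setting of Tor-pairs, and recovers the equivalence of conditions
(1) and (3) of Theorem \ref{t:main}. It does not cover the conditions on
ideals, on cyclic modules or on a single power of $R$.

We keep the diagram (Proposition \ref{p:kernel}) and dispense with the
other two ingredients. The point is to translate every condition into
the vanishing of $\Tor$ \emph{before} comparing it with the others. As
$\Tor$ is half exact and commutes with direct limits, the passage from
ideals to modules becomes the textbook test for flat dimension (Lemma
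\ref{l:test}). The reduction to one power of $R$ is made on the side of
the product, by factoring maps from finitely presented modules
(Proposition \ref{p:power}). Thus no transfinite construction and no
theorem on Mittag-Leffler modules is needed. We neither use nor reprove
the general theory of \cite[Section 3]{CI16}.

The three statements just mentioned are proved in Section 3. In Section
4 we deduce the theorem, and we show by an example that it is not enough
for each finitely generated left ideal to have finite dimension.

\section{PRELIMINARIES}

Throughout, $R$ is an associative ring with identity, $n \geq 0$ is an
integer, and $\otimes$, $\Hom$ and $\Tor$ are taken over $R$. Maps are
composed from right to left. We write $\F$ for the class of flat right
modules, $\fd$ for flat dimension, and $R^X$ for the product of copies
of $R_R$ indexed by a set $X$.

A family $(F_i)_{i \in \Lambda}$ of right modules with product $Q$
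determines, for each left module $K$, a map
\[
  \rho_K\colon Q \otimes K \longrightarrow
  \prod_{i \in \Lambda}(F_i \otimes K), \qquad
  (x_i)_i \otimes a \longmapsto (x_i \otimes a)_i,
\]
which is natural in $K$. The following notion is a relative version, see
\cite{Rothmaler} and \cite{AH}, of the one introduced in \cite{RG}.

\begin{definition}
  A left module $K$ is $\F$-Mittag-Leffler if $\rho_K$ is injective for
  every family of flat right modules. The class of these modules is
  denoted by $\MF$.
\end{definition}

Direct summands of modules in $\MF$ belong to $\MF$, by naturality. For
a free module $R^{(B)}$ the map $\rho$ is the inclusion
$Q^{(B)} \to \prod_i F_i^{(B)}$. Hence $\MF$ contains the projective
modules.

We call $K$ an \emph{$n$th syzygy} of $M$ if there is an exact sequence
\[
  0 \longrightarrow K \longrightarrow P_{n-1} \longrightarrow \cdots
  \longrightarrow P_0 \longrightarrow M \longrightarrow 0
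\]
with all $P_j$ projective; the $0$th syzygy of $M$ is $M$. The next
definition is that of \cite[Definition 3.1]{CI16}, where the numbering
of syzygies is one lower.

\begin{definition}\label{d:dim}
  A left module has $\MF$-projective dimension at most $n$ if one of its
  $n$th syzygies lies in $\MF$. The left global $\MF$-projective
  dimension of $R$ is at most $n$ if this holds for every left module.
\end{definition}

We shall use only the following standard facts, for which see
\cite{Rotman} and \cite{Lam}. The functor $\Tor$ has long exact
sequences and commutes with direct limits in each variable. A right
module $Q$ has $\fd Q \leq n$ if and only if $\Tor_{n+1}(Q,-)=0$. Every
module is a direct limit of finitely presented modules.

\section{THE FLAT DIMENSION OF A DIRECT PRODUCT}

In this section $Q$ is the product of a fixed family
$(F_i)_{i \in \Lambda}$ of flat right modules. We begin with the diagram
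from the proofs of \cite[Theorem 4.2]{CI16} and \cite[Theorem
2.1]{CI19}, of which one square suffices.

\begin{proposition}\label{p:kernel}
  If $K$ is any $(n+1)$st syzygy of a left module $M$, then
  $\Ker \rho_K \cong \Tor_{n+1}(Q,M)$.
\end{proposition}

\begin{proof}
  The inclusion $K \to P_n$ induces a commutative square
  \[
    \begin{CD}
      Q \otimes K @>{u}>> Q \otimes P_n\\
      @V{\rho_K}VV @VV{\rho_{P_n}}V\\
      \prod_i (F_i \otimes K) @>{v}>> \prod_i (F_i \otimes P_n).
    \end{CD}
  \]
  Here $v$ is injective because each $F_i$ is flat, and $\rho_{P_n}$ is
  injective because $P_n$ is projective. So, by dimension shifting,
  \[
    \Ker \rho_K = \Ker u \cong \Tor_1(Q,P_n/K) \cong \Tor_{n+1}(Q,M).
    \qedhere
  \]
\end{proof}

The next lemma is classical, and holds for any right module $Q$.

\begin{lemma}\label{l:test}
  If $\Tor_{n+1}(Q,R/I)=0$ for all finitely generated left ideals $I$,
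  then $\fd Q \leq n$.
\end{lemma}

\begin{proof}
  The modules annihilated by $\Tor_{n+1}(Q,-)$ form a class closed under
  direct limits and extensions. It contains the cyclic modules, which
  are direct limits of the given ones; hence the finitely generated
  modules, by induction on the number of generators; hence all modules.
\end{proof}

Finally we compare $Q$ with one power of the ring. The resulting
statement is part of \cite[Theorem 4.2]{CI16}, where it depends on
Goodearl's theorem. The devices in the proof below are old: factoring
through free modules goes back to Lazard \cite{Lazard}, indexing a power
of $R$ by the relations among finitely many elements is in the spirit of
\cite{Chase} and \cite{Goodearl}, and the evaluation map is the usual
way of constructing preenvelopes, as in \cite{RS}.

\begin{proposition}\label{p:power}
  If $\fd R^X \leq n$ for some set $X$ with $|X| \geq |R|$, then
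  $\fd Q \leq n$.
\end{proposition}

\begin{proof}
  Let $f=(f_i)_i\colon N \to Q$ be a map from a module with a finite
  presentation $R^l \to R^k \to N \to 0$, and put $N^*=\Hom(N,R)$.
  Tensoring the exact sequence $0 \to N^* \to R^k \to R^l$ with the flat
  module $F_i$ shows that the natural map
  $F_i \otimes N^* \to \Hom(N,F_i)$ is bijective. Thus
  \[
    f_i(x)=\sum_{g \in N^*} y_{i,g}\,g(x) \qquad (x \in N),
  \]
  where, for each $i$, almost all the $y_{i,g} \in F_i$ are zero. In
  other words, $f$ is the composite
  \[
    N \longrightarrow R^{N^*} \longrightarrow Q, \qquad
    x \longmapsto (g(x))_g, \qquad
    (r_g)_g \longmapsto \Bigl(\sum_g y_{i,g}r_g\Bigr)_i.
  \]
  Since $|N^*| \leq |R|^k$, the module $R^{N^*}$ is free if $R$ is
  finite, and is a direct summand of $R^X$ if $R$ is infinite. In both
  cases $\fd R^{N^*} \leq n$, so $f$ induces the zero map
  $\Tor_{n+1}(N,M) \to \Tor_{n+1}(Q,M)$ for every $M$. As $Q$ is a
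  direct limit of finitely presented modules, $\Tor_{n+1}(Q,M)$ is the
  union of the images of such maps. Hence it is zero.
\end{proof}

\section{CHARACTERIZATION OF WEAK COHERENT RINGS}

We can now prove \cite[Theorem 4.2]{CI16}. Condition (1) spells out what
\emph{left weak $n$-coherent} means in that theorem.

\begin{theorem}[Cort\'es-Izurdiaga]\label{t:main}
  For every ring $R$ and every $n \geq 0$, these conditions are
  equivalent:
  \begin{enumerate}
  \item All direct products of flat right modules have flat dimension at
    most $n$.
  \item $\fd R^X \leq n$ for some set $X$ with $|X| \geq |R|$.
  \item The left global $\MF$-projective dimension of $R$ is at most
    $n+1$.
  \item All finitely generated left ideals have $\MF$-projective
    dimension at most $n$.
  \item All cyclic left modules have $\MF$-projective dimension at most
    $n+1$.
  \end{enumerate}
\end{theorem}

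\begin{proof}
  Clearly (1) implies (2), and the converse is Proposition
  \ref{p:power}.

  By Proposition \ref{p:kernel}, an $(n+1)$st syzygy of $M$ lies in
  $\MF$ if and only if
  \begin{equation}\tag{$*$}
    \Tor_{n+1}(Q,M)=0 \quad
    \text{for every product $Q$ of flat right modules.}
  \end{equation}
  Moreover, an $n$th syzygy of a left ideal $I$ is an $(n+1)$st syzygy
  of $R/I$. So (3), (5) and (4) say, respectively, that $(*)$ holds for
  all $M$, for all cyclic $M$, and for all $M=R/I$ with $I$ finitely
  generated. This gives (1) $\Rightarrow$ (3) $\Rightarrow$ (5)
  $\Rightarrow$ (4), and Lemma \ref{l:test} gives (4) $\Rightarrow$ (1).
\end{proof}

The qualitative form of the theorem follows at once.

\begin{corollary}\label{c:weak}
  A ring $R$ is left weak coherent if and only if there is an $n$ such
  that all its finitely generated left ideals have $\MF$-projective
  dimension at most $n$. The least such $n$ is $\fd R^R$.
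\end{corollary}

\begin{proof}
  If $R$ is left weak coherent, then $\fd R^R$ is finite. Now use the
  equivalence of (1), (2) and (4), noting that (1) gives
  $\fd R^R \leq n$.
\end{proof}

\begin{remark}
  In \cite{CI16} the global dimension is introduced as a supremum. One
  may take this to be the supremum, over all modules, of the least $j$
  for which a $j$th syzygy lies in $\MF$. Condition (3) is not affected.
  Indeed, let $K_0=M,K_1,\dots,K_{n+1}$ be the syzygies in a projective
  resolution of $M$. For every $j \leq n+1$, the module $K_{n+1}$ is a
  direct summand of a $j$th syzygy of $K_0 \oplus \dots \oplus K_{n+1}$,
  and by Proposition \ref{p:kernel} membership in $\MF$ does not depend
  on the $j$th syzygy chosen. So $K_{n+1} \in \MF$ if the supremum is at
  most $n+1$. In (4) and (5), ``at most'' has the meaning of Definition
  \ref{d:dim}, as it does in \cite{CI16}.
\end{remark}

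The abstract of \cite{CI16} asks only that each finitely generated left
ideal have finite $\MF$-projective dimension. We close by showing that
this has to be read with a common bound, as in Theorem 4.2 of that paper
and in Corollary \ref{c:weak}.

\begin{example}
  Let $k$ be a field, and let $R$ be the $k$-algebra with basis
  \[
    1, \qquad e_i \ (i \geq 0), \qquad a_i \ (i \geq 2), \qquad
    b_j \ (j \geq 0).
  \]
  Here the $e_i$ are orthogonal idempotents, $a_i=e_{i-1}a_ie_i$,
  $b_j=e_0b_je_1$, and the span $J$ of the $a_i$ and the $b_j$ has
  square zero. The modules $S_i=Re_i/Je_i$ are simple, and
  \[
    Je_0=0, \qquad Je_1 \cong S_0^{(\omega)}, \qquad
    Je_i \cong S_{i-1} \quad (i \geq 2).
  \]
  So $S_i$ has projective dimension at most $i$, and $S_1$ is an $n$th
  syzygy of $S_{n+1}$.

  \emph{Every finitely generated left ideal $I$ has finite projective
    dimension, and hence finite $\MF$-projective dimension.} For $m$
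  large and $e=e_0+\dots+e_m$, the generators of $I$ lie in
  $k(1-e)+eRe$. Multiplying them on the left by $e$ and by $1-e$, we see
  that $I$ is $I'$ or $I' \oplus R(1-e)$ for some submodule $I'$ of
  $Re$. Both $I' \cap Je$ and $I'/(I' \cap Je)$ are direct sums of
  copies of $S_0,\dots,S_m$. Thus $I$ has projective dimension at most
  $m$.

  \emph{The module $Q=R^\omega$ has infinite flat dimension.} The
  element $b=(b_j)_j$ lies in $Qe_1$. It does not lie in $QJe_1$,
  because $Rb_j=kb_j$, so that the coordinates of any element of $QJe_1$
  span a finite-dimensional space. Hence $b$ gives a nonzero element of
  $Q \otimes S_1=Qe_1/QJe_1$, whose image in $S_1^\omega$ is zero. By
  Proposition \ref{p:kernel}, $\Tor_n(Q,S_{n+1}) \neq 0$ for every
  $n \geq 1$. Therefore $R$ is not left weak coherent.
\end{example}

\end{document}
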